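\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{innerthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\newtheorem{innerlem}{Lemma}
\newenvironment{customlem}[1]{\renewcommand\theinnerlem{#1}\innerlem}{\endinnerlem}
\newtheorem{innercor}{Corollary}
\newenvironment{customcor}[1]{\renewcommand\theinnercor{#1}\innercor}{\endinnercor}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\und}{\underline}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
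\DeclareMathOperator{\Hom}{Hom}

\title{Quantum dilogarithms and maximal green sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every maximal green sequence of a quiver factors its Donaldson--Thomas invariant into quantum dilogarithms. We prove the converse. For any quiver with a reddening sequence, every factorization of this invariant into quantum dilogarithms of primitive positive vectors comes from a unique maximal green sequence.

Furthermore, we describe all identities between two such products, for any skew-symmetric form. Each is the image of the identity given by two green sequences of some quiver, and it holds if and only if its classical limit holds.
\end{abstract}

\maketitle
\tableofcontents

The pentagon identity for the quantum dilogarithm is due to Ludvig Faddeev and Rinat Kashaev \cite{FK}. In the work of Maxim Kontsevich and Yan Soibelman \cite{KS} it became the simplest wall crossing formula for Donaldson--Thomas invariants, and Markus Reineke \cite{Re} obtained such identities for all Dynkin quivers. Bernhard Keller \cite{K1,K2} then attached a product of quantum dilogarithms and their inverses to any sequence of mutations of any quiver. He showed that the product depends only on where the sequence ends. (See also Kentaro Nagao \cite{Na}, and Kashaev and Tomoki Nakanishi \cite{KN}.) When all vertices are red at the end, the product is the Donaldson--Thomas invariant $\EE_Q$. For a maximal green sequence no inverses occur. In physics, such sequences are used to list finite spectra of BPS particles \cite{ACC}.

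Kiyoshi Igusa and Gordana Todorov \cite{IT} showed that maximal green sequences can be recognized by a single equation in a group. For a hereditary algebra of finite type they are the positive expressions for the Coxeter element of the picture group. Erlend B\o rve \cite{Bo} has since studied picture groups and green sequences by means of Ringel--Hall algebras. Picture groups and Hall algebras are both built from modules. The invariant $\EE_Q$ remembers only dimension vectors, and the vectors in a factorization of $\EE_Q$ are not given to be roots, or even to be distinct.

This paper has two aims. The first is to show that the equation in the quantum torus nevertheless characterizes maximal green sequences, for every quiver for which Keller's invariant is defined (Theorem \ref{A}). The second is to show that every identity between two products of quantum dilogarithms of primitive positive vectors comes from cluster theory (Theorem \ref{C}). To our knowledge both statements are new.

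The method is to factor the classical limit of a product into irreducible polynomials and to read off the last dilogarithm from one of the factors. The idea of following divisors through mutations comes from Mark Gross, Paul Hacking and Sean Keel \cite{GHK}. Valuations of this kind are also used by Peigen Cao and Keller \cite{CK}. The new points are that any such product can be realized by a green sequence of a larger quiver, and that this can be done so that the last factor is never cancelled.

Section \ref{sec1} gives the definitions, states the results and reduces them to Lemmas \ref{D}, \ref{E} and \ref{F}. Section \ref{sec2} studies prime divisors and proves Lemma \ref{D}. Section \ref{sec3} proves Lemmas \ref{E} and \ref{F}. The Appendix states the known facts about $c$-vectors and $F$-polynomials that we use, and verifies the passage to the classical limit.

\section{Introduction}\label{sec1}

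\subsection{Basic definitions}
Let $N=\ZZ^n$ with standard basis $\alpha_1,\dots,\alpha_n$, and let $\omega$ be a skew-symmetric integer form on $N$. This is the same as a quiver $Q$ without loops or $2$-cycles, where $\omega(\alpha_i,\alpha_j)$ is the number of arrows $i\to j$ minus the number of arrows $j\to i$. Let $N^+$ be the set of nonzero vectors with nonnegative coordinates. Put $M=\Hom(N,\ZZ)$ and $[a]_+=\max(a,0)$.

\begin{defn}
A \und{letter} is a primitive vector in $N^+$. A \und{word} is a finite string $w=\beta_1^{\ep_1}\cdots\beta_\ell^{\ep_\ell}$ where each $\beta_t$ is a letter and $\ep_t=\pm1$. It is \und{positive} if every $\ep_t=1$.
\end{defn}

Consider formal series in symbols $x^\gamma$, $\gamma\in N^+\cup\{0\}$, with coefficients in $\QQ(q^{1/2})$ and product $x^\gamma x^\delta=q^{\omega(\gamma,\delta)/2}x^{\gamma+\delta}$. The \und{quantum dilogarithm} and the \und{product} of a word are
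\[
\EE(x)=\sum_{k\ge0}\frac{q^{k^2/2}\,x^k}{(q^k-1)(q^k-q)\cdots(q^k-q^{k-1})},\qquad
\EE(w)=\EE(x^{\beta_1})^{\ep_1}\cdots\EE(x^{\beta_\ell})^{\ep_\ell}.
\]

\begin{defn}
Let $K=\CC(y_1,\dots,y_n)$. The \und{classical limit} of $w$ is the homomorphism $\Phi_w:M\to K^\times$ defined by $\Phi_\emptyset=1$ and
\begin{equation}\label{phi}
\Phi_{w\beta^\ep}(m)=\Phi_w(m)\,(1+Y_w^\beta)^{\ep\, m(\beta)},\qquad\text{where}\quad
Y_w^\gamma:=y^\gamma\,\Phi_w\big(\omega(-,\gamma)\big).
\end{equation}
\end{defn}

Each $\Phi_w(m)$ has a power series expansion with constant term $1$. We have $Y_w^{\gamma+\delta}=Y_w^\gamma Y_w^\delta$ and
\begin{equation}\label{Y}
Y_{w\beta^\ep}^\gamma=Y_w^\gamma\,(1+Y_w^\beta)^{\ep\,\omega(\beta,\gamma)}.
\end{equation}
Note that $\Phi_{w\beta^\ep}$ depends only on $\Phi_w$ and $\beta^\ep$. Also $\Phi_{w\beta\beta^{-1}}=\Phi_w$, since appending $\beta$ does not change $Y^\beta$. By Lemma \ref{limit}, $\EE(w)=\EE(w')$ implies $\Phi_w=\Phi_{w'}$.

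We need to mutate lists of vectors that may be linearly dependent and may have repetitions.

\begin{defn}\label{seed}
A \und{seed} is a finite list of primitive vectors $\gamma_1,\dots,\gamma_r\in N$ together with elements $f_1,\dots,f_r\in K^\times$. The indices are called \und{vertices}. Suppose that $\gamma_k=\ep\beta$ for a letter $\beta$ and a sign $\ep$. The \und{mutation} at $k$ is given by
\begin{gather}
\gamma_k'=-\gamma_k,\qquad \gamma_j'=\gamma_j+[\omega(\gamma_j,\beta)]_+\gamma_k,\quad f_j'=f_j\quad(j\ne k),\label{mutc}\\
f_kf_k'=\prod_j f_j^{[\omega(\gamma_j,\beta)]_+}+y^\beta\prod_jf_j^{[-\omega(\gamma_j,\beta)]_+}.\label{mutf}
\end{gather}
A \und{mutation sequence} of a list $\Gamma$ of primitive vectors starts at the seed $\Gamma$ with all $f_i=1$. Its \und{word} is the string of the $\beta^\ep$ which are used. The sequence is \und{ascending} if its word is positive.
\end{defn}

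Mutation is an involution. The map $\gamma\mapsto\gamma+[\omega(\gamma,\beta)]_+\ep\beta$ is a bijection of $N$, since it preserves $\omega(\gamma,\beta)$. It fixes $\pm\beta$ and preserves primitivity. By induction, every $f_i$ is a power series with constant term $1$.

For $\Gamma=(\alpha_1,\dots,\alpha_n)$, the $\gamma_i$ and $f_i$ are the \und{$c$-vectors} and \und{$F$-polynomials} of $Q$. Each $c$-vector is a letter (the vertex is \und{green}) or the negative of a letter (the vertex is \und{red}). In this case an ascending sequence is called a \und{green sequence}. A \und{reddening sequence} is a mutation sequence after which all vertices are red. A \und{maximal green sequence} is a green reddening sequence.

A general list $\Gamma=(\gamma_1,\dots,\gamma_r)$ defines a quiver $Q_\Gamma$ with matrix $(\omega(\gamma_i,\gamma_j))$. It also defines a map $\pi:\ZZ^r\to N$, which sends the $i$th basis vector to $\gamma_i$ and preserves the forms. A mutation sequence of $\Gamma$ is also one of $Q_\Gamma$. As such it has its own $c$-vectors $c_i\in\ZZ^r$ and $F$-polynomials $F_i$. Two mutation sequences of $\Gamma$ have \und{the same end} if their final lists of pairs $(\gamma_i,c_i)$ agree up to order.

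\begin{prop}\label{product}
If a mutation sequence has word $u$ and ends at the seed $(\gamma_i,f_i)$, then
\[
\Phi_u(m)=\prod_i f_i^{-m(\gamma_i)}.
\]
\end{prop}

\begin{proof}
This holds at the start. If it holds for $u$, then $Y_u^\beta=y^\beta\prod f_j^{-\omega(\gamma_j,\beta)}$. So \eqref{mutf} reads
\begin{equation}\label{exch}
f_kf_k'=(1+Y_u^\beta)\,A,\qquad A=\prod_jf_j^{[\omega(\gamma_j,\beta)]_+}.
\end{equation}
By \eqref{mutc}, mutation multiplies $\prod f_i^{-m(\gamma_i)}$ by $(f_kf_k'/A)^{m(\gamma_k)}=(1+Y_u^\beta)^{\ep m(\beta)}$, as in \eqref{phi}.
\end{proof}

\subsection{Statement of the main results}
Keller's theorem says that two mutation sequences of $Q$ with the same end have words with the same product (Theorem \ref{keller}). All reddening sequences have the same end. So, if $Q$ has a reddening sequence with word $u$, the \und{Donaldson--Thomas invariant} $\EE_Q:=\EE(u)$ is well defined.

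\begin{customthm}{A}\label{A}
Let $Q$ be a quiver which has a reddening sequence. Taking the word of a sequence gives a bijection
\[
\{\text{maximal green sequences of }Q\}\xrightarrow{\ \cong\ }\{\text{positive words }w\text{ with }\EE(w)=\EE_Q\}.
\]
More generally, let $u$ be the word of any mutation sequence of any quiver. For a positive word $w$ the following are equivalent.
\begin{enumerate}
\item $\EE(w)=\EE(u)$.
\item $\Phi_w=\Phi_u$.
\item $w$ is the word of a green sequence with the same end as the given sequence.
\end{enumerate}
\end{customthm}

\begin{customcor}{B}\label{B}
Let $Q$ have a reddening sequence. Then $\EE_Q$ is a finite product of quantum dilogarithms of letters if and only if $Q$ has a maximal green sequence.\qed
\end{customcor}

For example, Greg Muller \cite{Mu} showed that the oriented triangle with multiplicities $2,3,2$ has a reddening sequence but no maximal green sequence. So inverses cannot be avoided in writing its invariant as the product of a word.

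The second theorem has no quiver in its hypothesis.

\begin{customthm}{C}\label{C}
Let $\omega$ be any skew-symmetric integer form on $N$, and let $w,w'$ be positive words. The following are equivalent.
\begin{enumerate}
\item $\EE(w)=\EE(w')$.
\item $\Phi_w=\Phi_{w'}$.
\item There are a quiver $\widehat Q$ on $r$ vertices, a linear map $\pi:\ZZ^r\to N$ preserving the forms, and two green sequences of $\widehat Q$ with the same end, whose words are sent by $\pi$ to $w$ and $w'$.
\end{enumerate}
\end{customthm}

\begin{eg}
Let $a=\alpha_1$, $b=\alpha_2$ and $\omega(a,b)=1$. The pentagon identity says that the words $(a,b)$ and $(b,a+b,a)$ have the same product. So the same is true of $(a,b,a)$ and $(b,a+b,a,a)$. To realize the second identity take $\Gamma=(a,b,-b)$, so that $\widehat Q=Q_\Gamma$ is $3\to1\to2$. The green sequences are $1,2,3$ and $2,1,2,3$. Thus $\pi$ need not send basis vectors into $N^+$. At the end of the first sequence,
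\[
\gamma_1=\gamma_3=-a,\qquad f_1=1+y_1,\qquad f_3=(1+y_1)(1+y_2).
\]
Such divisibility between the $f_i$ is the main feature that the proof has to control.
\end{eg}

\begin{rem}
For a simply laced Dynkin quiver with Euler form $\langle\,,\rangle$, put $\omega(\beta,\gamma)=\langle\beta,\gamma\rangle-\langle\gamma,\beta\rangle$. Under $x(\beta)\mapsto\EE(x^\beta)$, the relations of the picture group become commutation and pentagon identities, and the Coxeter element becomes the Donaldson--Thomas invariant. So Theorem \ref{A} implies that every positive expression for the Coxeter element comes from a maximal green sequence. This is the difficult half of \cite[Corollary B]{IT} for these quivers.
\end{rem}

\begin{rem}
We do not treat valued quivers or dilogarithms of non-primitive vectors. Theorem \ref{A} turns the question of how many maximal green sequences a quiver has into a question about factorizations, but it does not decide whether that number is finite.
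\end{rem}

\subsection{Outline of proof of Theorems A and C}
A \und{prime} is an irreducible element of $R=\CC[y_1^{\pm1},\dots,y_n^{\pm1}]$, up to units. Divisibility always refers to $R$. For a word $w$ and a prime $P$, define $\nu_w(P)\in N$ by
\[
m\big(\nu_w(P)\big)=\ord_P\Phi_w(m)\qquad(m\in M).
\]
This vector depends only on $\Phi_w$.

\begin{defn}
A seed is \und{separated} if the following hold.
\begin{enumerate}
\item[(S1)] Every $f_i$ is a squarefree element of $R$.
\item[(S2)] If some prime divides both $f_i$ and $f_j$, then $\gamma_i=\gamma_j$.
\item[(S3)] If $\gamma_i=\gamma_j$, then one of $f_i,f_j$ divides the other.
\end{enumerate}
A vertex $k$ is \und{dominant} if $f_j$ divides $f_k$ whenever $\gamma_j=\gamma_k$. A mutation sequence is \und{dominant} if each of its mutations is at a dominant vertex.
\end{defn}

In a separated seed, every vector which occurs does so at some dominant vertex. Suppose that a sequence with word $u$ ends at a separated seed. Then Proposition \ref{product} gives
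\begin{equation}\label{nu}
\nu_u(P)=-e\,\gamma_i\quad\text{if $P$ divides $f_i$},\qquad \nu_u(P)=0\quad\text{if $P$ divides no $f_i$},
\end{equation}
where $e\ge1$ is the number of $j$ for which $P$ divides $f_j$.

The proof rests on three lemmas.

\begin{customlem}{D}\label{D}
All seeds along a dominant mutation sequence are separated.
\end{customlem}

\begin{customlem}{E}\label{E}
An ascending sequence of $\Gamma$ is a green sequence of $Q_\Gamma$, and $\gamma_i=\pi(c_i)$ at every step. If its last mutation is at $k$, then the final $f_k$ is not a unit of $R$.
\end{customlem}

\begin{customlem}{F}\label{F}
Suppose that all $f_i$ are units of $R$ at the end of a mutation sequence of $\Gamma$. Then the sequence has the same end as the empty sequence.
\end{customlem}

We now deduce the theorems. The first step is to realize an arbitrary positive word.

\begin{prop}\label{lift}
Every positive word is the word of a dominant mutation sequence of some list $\Gamma$.
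\end{prop}

\begin{proof}
Use induction on the length. Suppose that $w$ is realized, and let $\beta$ be a letter. Adjoin to $\Gamma$ one more vertex, at which the given sequence does not mutate. Its function stays equal to $1$, so the other vectors and functions are unchanged and the sequence remains dominant.

The vector at the new vertex is transformed by a composition of bijections which preserve primitivity. Choose its initial value so that its final value is $\beta$. The final seed is separated by Lemma \ref{D}, so it has a dominant vertex with vector $\beta$. Mutation there realizes $w\beta$.
\end{proof}

\begin{cor}\label{last}
If a positive word $w$ ends in the letter $\beta$, then $\nu_w(P)=e\beta$ for some prime $P$ and some $e\ge1$.
\end{cor}

\begin{proof}
Realize $w$ as in Proposition \ref{lift}, and let $k$ be the last vertex mutated. At the end $\gamma_k=-\beta$. By Lemmas \ref{D} and \ref{E}, the seed is separated and $f_k$ has a prime factor $P$. Apply \eqref{nu}.
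\end{proof}

The second step is to remove the letters of a positive word one at a time.

\begin{prop}\label{descent}
Take a dominant mutation sequence of $\Gamma$ with word $u$. Let $w$ be a positive word with $\Phi_w=\Phi_u$. Then $w$ is the word of an ascending sequence of the same list $\Gamma$, with the same end.
\end{prop}

\begin{proof}
Use induction on the length of $w$. The final seed of the given sequence is separated by Lemma \ref{D}. If $w$ is empty, then $\nu_u(P)=0$ for all $P$. By \eqref{nu} all $f_i$ are units, and Lemma \ref{F} applies.

Now let $w=w_0\beta$. By Corollary \ref{last}, $\nu_u(P)=\nu_w(P)=e\beta$ for some prime $P$ and $e\ge1$. All vectors of the seed are primitive, so \eqref{nu} shows that $-\beta$ is one of them. Mutate at a dominant vertex $k$ with $\gamma_k=-\beta$. This gives a dominant sequence with word $u\beta^{-1}$, and
\[
\Phi_{u\beta^{-1}}=\Phi_{w_0\beta\beta^{-1}}=\Phi_{w_0}.
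\]
By induction, some ascending sequence with word $w_0$ has the same end as this longer sequence. The vertex corresponding to $k$ now has vector $\beta$. Mutating there appends the letter $\beta$ and, since mutation is an involution, returns to the end of the given sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Lemma \ref{limit} gives $(1)\Rightarrow(2)$, and Theorem \ref{keller} gives $(3)\Rightarrow(1)$. For $(2)\Rightarrow(3)$, take $\Gamma=(\alpha_1,\dots,\alpha_n)$. The $c$-vectors of a seed are distinct, so every mutation sequence of $\Gamma$ is dominant and Proposition \ref{descent} applies. For the same reason a sequence is determined by its word. The bijection is the case where $u$ is the word of a reddening sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Again $(1)\Rightarrow(2)$ is Lemma \ref{limit}.

Assume (2). By Proposition \ref{lift}, $w$ is the word of a dominant sequence of some $\Gamma$. By Proposition \ref{descent}, $w'$ is the word of an ascending sequence of $\Gamma$ with the same end. By Lemma \ref{E}, both are green sequences of $\widehat Q=Q_\Gamma$, and $\pi$ sends their words to $w$ and $w'$. This is (3).

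Assume (3). By Theorem \ref{keller} the two green sequences have equal products. These are supported on the monoid $S\subset\ZZ^r$ generated by the letters of their words. Since $\pi$ sends the generators of $S$ into $N^+$, it has finite fibers on $S$. So $x^b\mapsto x^{\pi(b)}$ is a ring homomorphism on series supported on $S$. Applying it gives (1).
\end{proof}

It remains to prove Lemmas \ref{D}, \ref{E} and \ref{F}.

\section{Properties of prime divisors}\label{sec2}

Fix a prime $P$, and let $\mathcal O$ be the localization of $R$ at $P$. For $g\in K$ and $a\in\CC$, we write $g\equiv a$ if $g-a\in P\mathcal O$. By \eqref{phi},
\begin{equation}\label{ordY}
\ord_PY_w^\gamma=\omega\big(\nu_w(P),\gamma\big).
\end{equation}

\subsection{The volume form}

\begin{lem}\label{volume}
Let $w$ be any word. Suppose that $\gamma\in N$ is nonzero and $Y_w^\gamma\equiv a$ with $a\in\CC^\times$. Then:
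\begin{enumerate}
\item $\ord_P(Y_w^\gamma-a)=1$.
\item If $Y_w^\delta\equiv a'$ with $a'\in\CC^\times$, then $\delta\in\QQ\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\Omega=d\log y_1\wedge\cdots\wedge d\log y_n$. By \eqref{Y}, appending $\beta^\ep$ to $w$ leaves $d\log Y_w^\beta$ fixed and adds a multiple of it to every other $d\log Y_w^\gamma$. By induction, for any linearly independent $\delta_1,\dots,\delta_n\in N$,
\begin{equation}\label{wedge}
d\log Y_w^{\delta_1}\wedge\cdots\wedge d\log Y_w^{\delta_n}\in\QQ^\times\,\Omega.
\end{equation}

Let $L$ be the $\mathcal O$-module of logarithmic $1$-forms, generated by $dP/P$ and the $dy_i$. It is free of rank $n$, and $\bigwedge^nL$ is generated by $P^{-1}\Omega$. Hence $\Omega\notin P^2\bigwedge^nL$.

For every $g\in K^\times$ we have $d\log g\in L$. If $g=a+P^oh$ with $a\in\CC^\times$, $o\ge1$ and $h\in\mathcal O$, then
\[
d\log g=g^{-1}P^o\,(o\,h\,dP/P+dh)\in P^oL.
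\]
If (1) failed, then \eqref{wedge} with $\delta_1=\gamma$ would lie in $P^2\bigwedge^nL$. If (2) failed, the same would happen with $\delta_1=\gamma$ and $\delta_2=\delta$.
\end{proof}

\subsection{The effect of one letter}

\begin{lem}\label{step}
Let $w$ be any word and $\nu=\nu_w(P)$.
\begin{enumerate}
\item[(a)] If $\nu=e\gamma$ with $e\ge1$ and $\gamma$ primitive, then $Y_w^\gamma\equiv-1$.
\item[(b)] For any letter $\beta$, the order $o=\ord_P(1+Y_w^\beta)$ is
\[
o=\begin{cases}
-[-\omega(\nu,\beta)]_+&\text{if }\nu\notin\ZZ\beta,\\
1&\text{if }\nu\in\ZZ\beta,\ \nu\ne0,\\
0\text{ or }1&\text{if }\nu=0.
\end{cases}
\]
\end{enumerate}
\end{lem}

\begin{proof}
First we show that (a) implies (b) for the same $w$. If $\omega(\nu,\beta)\ne0$, the formula follows from \eqref{ordY}. Otherwise $Y_w^\beta$ is a unit of $\mathcal O$, and $o$ is $0$ or $1$ by Lemma \ref{volume}(1). If $\nu\notin\ZZ\beta$, then $\gamma$ and $\beta$ are independent, since $\beta$ is primitive. So $o=0$ by (a) and Lemma \ref{volume}(2). If $\nu$ is a nonzero multiple of $\beta$, then $\gamma=\pm\beta$, and $o=1$ by (a).

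We prove (a) by induction on the length of $w$. It is vacuous for the empty word. Let $w'=w\beta^\ep$, so that $\nu':=\nu_{w'}(P)=\nu+\ep o\beta$, and assume $\nu'\ne0$.

\und{Case 1}: $\nu\in\ZZ\beta$. Then $o=1$, because $\nu$ and $\nu'$ are not both zero. So $\nu'\in\ZZ\beta$ and $Y_{w'}^{\pm\beta}=Y_w^{\pm\beta}\equiv-1$.

\und{Case 2}: $\nu\notin\ZZ\beta$ and $\omega(\nu,\beta)\ge0$. Then $\nu'=\nu=e\gamma$. In \eqref{Y}, either the exponent $\omega(\beta,\gamma)$ is zero or $Y_w^\beta\equiv0$. In both cases $Y_{w'}^\gamma\equiv-1$.

\und{Case 3}: $\omega(\nu,\beta)<0$. Then $\nu'=e\gamma'$, where $\gamma'=\gamma+\ep\,\omega(\gamma,\beta)\beta$ is primitive. By \eqref{Y},
\[
Y_{w'}^{\gamma'}=Y_w^\gamma\,(1+Y_w^{-\beta})^{\ep\,\omega(\beta,\gamma)}.
\]
Here $Y_w^{-\beta}\equiv0$ by \eqref{ordY}, so $Y_{w'}^{\gamma'}\equiv-1$.
\end{proof}

\subsection{Proof of Lemma \ref{D}}
The initial seed is separated, since all $f_i=1$. Suppose that a sequence with word $u$ ends at a separated seed. Mutate at a dominant vertex $k$, with $\gamma_k=\ep\beta$. For a prime $P$, put $\nu=\nu_u(P)$ and $o=\ord_P(1+Y_u^\beta)$.

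By (S1), (S2) and \eqref{nu}, the product $A$ in \eqref{exch} has order $[-\omega(\nu,\beta)]_+$ at $P$. Therefore
\[
\ord_Pf_k'=o+[-\omega(\nu,\beta)]_+-\ord_Pf_k.
\]
We evaluate this using Lemma \ref{step}(b). There are four possibilities.
\begin{enumerate}
\item $P$ divides no $f_j$. Then $\nu=0$, and $\ord_Pf_k'=o$ is $0$ or $1$.
\item $P$ divides some $f_j$ with $\gamma_j\ne\pm\gamma_k$. Then $\nu\notin\ZZ\beta$, and $P$ does not divide $f_k$. So $\ord_Pf_k'=0$.
\item $P$ divides some $f_j$ with $\gamma_j=\gamma_k$. Then $o=1$. Since $k$ is dominant, $\ord_Pf_k=1$. So $\ord_Pf_k'=0$.
\item $P$ divides some $f_j$ with $\gamma_j=-\gamma_k$. Then $o=1$, and $P$ does not divide $f_k$. So $\ord_Pf_k'=1$.
\end{enumerate}
Thus $f_k'$ is a squarefree element of $R$. It is divisible by every $f_j$ with $\gamma_j=-\gamma_k$, and it is coprime to all the other $f_j$.

The vectors $\gamma_j$, $j\ne k$, are transformed by one bijection of $N$, which fixes $\gamma_k'=-\gamma_k$. Hence (S2) and (S3) continue to hold for pairs of vertices other than $k$. The previous paragraph gives them for pairs containing $k$.\qed

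\section{Red vertices and ascending sequences}\label{sec3}

In this section $c_i$ and $F_i$ are the $c$-vectors and $F$-polynomials of the quiver $Q_\Gamma$. We write $z_1,\dots,z_r$ for the variables of the $F_i$. The colors green and red refer to the signs of the $c_i$.

\subsection{The monomial at a red vertex}

\begin{lem}\label{red}
If the vertex $k$ is red, then the monomial $z^{-c_k}$ occurs in $F_k$.
\end{lem}

\begin{proof}
Put $b=-c_k$ and mutate at $k$. Then $c_k'=b$, and $c_j'\equiv c_j$ modulo $\ZZ b$ for $j\ne k$. By Theorem \ref{facts}(1),(2), the monomial $z^b$ occurs on the right side of the exchange relation \eqref{mutf} for $F_kF_k'$. So $b=e+e'$, where $z^e$ occurs in $F_k$ and $z^{e'}$ occurs in $F_k'$.

Apply Theorem \ref{facts}(3) to both seeds. Modulo $\ZZ b$, each of $e,e'$ is a combination of the basis $(c_j)_{j\ne k}$ with nonpositive coefficients. Their sum is zero modulo $\ZZ b$, so all these coefficients vanish. By Theorem \ref{facts}(3) again, $e'$ is a nonpositive multiple of $c_k'=b$. But $e'$ and $b$ both have nonnegative coordinates. Hence $e'=0$ and $e=b$.
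\end{proof}

\subsection{Proofs of Lemmas \ref{E} and \ref{F}}
By Theorem \ref{separation}, $f_i$ is a Laurent polynomial with
\[
f_i(1,\dots,1)=F_i(1,\dots,1).
\]
Since $f_i$ is also a power series with constant term $1$, it is a unit of $R$ only when $f_i=1$. The polynomial $F_i$ has constant term $1$ and nonnegative coefficients. Therefore
\begin{equation}\label{unit}
f_i\text{ is a unit of }R\quad\Longrightarrow\quad F_i=1.
\end{equation}

\begin{proof}[Proof of Lemma \ref{E}]
Suppose that the first $t$ mutations are green for $Q_\Gamma$, and let $b_1\cdots b_t$ be their word in $\ZZ^r$. In these steps \eqref{mutc} is applied with $\ep=1$ both to the $\gamma_i$ and to the $c_i$. Since $\pi$ preserves the forms, it follows that $\gamma_i=\pi(c_i)$ throughout, and that $\pi(b_1),\dots,\pi(b_t)$ lie in $N^+$.

Let $S$ be the monoid generated by $b_1,\dots,b_t$. The power series supported on $S$ with constant term $1$ form a group under multiplication. By \eqref{mutf}, all $F_i$ obtained so far lie in this group.

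Let $k$ be the next vertex to be mutated. If it were red, Lemma \ref{red} would give $-c_k\in S$, and so $-\gamma_k=\pi(-c_k)\in N^+$. This is impossible, because the sequence is ascending and so $\gamma_k\in N^+$. By induction, the whole sequence is green.

After the last mutation, the mutated vertex $k$ is red. So $F_k\ne1$ by Lemma \ref{red}, and $f_k$ is not a unit by \eqref{unit}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{F}]
By \eqref{unit}, all $F_i$ equal $1$. By Lemma \ref{red}, no vertex is red. By Theorem \ref{facts}(4), the $c_i$ are the standard basis vectors in some order. Finally, $\gamma_i=\pi(c_i)$ by Theorem \ref{separation}. So the list of pairs $(\gamma_i,c_i)$ is a reordering of the initial one.
\end{proof}

\section{Appendix}

\subsection{$c$-vectors and $F$-polynomials}
In the notation of Sergey Fomin and Andrei Zelevinsky \cite{FZ}, our exchange matrix is $b_{ij}=\omega(\gamma_j,\gamma_i)$.

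\begin{thm}\label{facts}
For any mutation sequence of any quiver on $r$ vertices, the following hold.
\begin{enumerate}
\item The $c$-vectors form a basis of $\ZZ^r$, and each has all coordinates $\ge0$ or all coordinates $\le0$. Each $F_i$ is a polynomial with constant term $1$ \cite{FZ,DWZ}.
\item The coefficients of each $F_i$ are nonnegative integers \cite{LS,GHKK}.
\item If $z^e$ occurs in some $F_i$, then $e$ is a linear combination of $c_1,\dots,c_r$ with nonpositive coefficients \cite{NZ,Cao}.
\item If all vertices are green, the $c$-vectors are the standard basis vectors in some order. If all are red, they are the negatives of these \cite{BDP}.
\end{enumerate}
\end{thm}

Statement (3) is usually given in terms of the $g$-vectors, which form the basis dual to the $c$-vectors \cite{NZ}. It then says that $\max_e e\cdot g_j=0$ for all $i$ and $j$, where $e$ runs over the exponents of $F_i$. This is the vanishing of the $F$-invariant of two variables in the same cluster \cite{Cao}. For quivers it corresponds to the vanishing of the $E$-invariant of \cite{DWZ}.

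To compare a list $\Gamma$ with $Q_\Gamma$, order $N$ lexicographically. The monomials $y^\gamma$ form a semifield with $y^\gamma\oplus y^\delta=y^{\min(\gamma,\delta)}$, and $y^\beta\oplus1=1$ for every letter $\beta$. Then \eqref{mutc} is the mutation of the coefficients $y^{\gamma_i}$ in this semifield. Likewise \eqref{mutf} is the exchange relation, with all initial cluster variables set equal to $1$. So the separation formulas \cite[Theorem 3.7 and Proposition 3.13]{FZ} give the following.

\begin{thm}\label{separation}
After any mutation sequence of $\Gamma$, each $f_i$ is obtained from $F_i$ by substituting $y^{\pi(e)}$ for $z^e$ and dividing by a monomial $y^{h_i}$. If all $F_i$ equal $1$, then $\gamma_i=\pi(c_i)$ for all $i$.
\end{thm}

\subsection{Quantum dilogarithms}

\begin{thm}[Keller \cite{K1,K2}; see also \cite{Na}]\label{keller}
Suppose that two mutation sequences of a quiver, with words $u$ and $u'$, end at the same $c$-vectors up to order. Then $\EE(u)=\EE(u')$.
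\end{thm}

The passage to the classical limit is standard (compare \cite{KN}). We include a proof to fix the conventions.

\begin{lem}\label{limit}
For any word $w$, the series $\EE(w)$ determines $\Phi_w$.
\end{lem}

\begin{proof}
For $m\in M$, let $\sigma_m$ be the automorphism $x^\gamma\mapsto q^{m(\gamma)}x^\gamma$. Put $g=\EE(w)$. We claim that $\sigma_m(g)g^{-1}$ has coefficients in $\ZZ[q^{\pm1/2}]$, and that it becomes $\Phi_w(m)$ when $q^{1/2}=1$ and $x^\gamma=y^\gamma$.

We have $\EE(qx)=(1+q^{1/2}x)\EE(x)$. So, for $h=\EE(x^\beta)^\ep$, the series $\sigma_m(h)h^{-1}$ has such coefficients and specializes to $(1+y^\beta)^{\ep m(\beta)}$.

Assume the claim for $w$. Since
\[
g\,x^\gamma g^{-1}=x^\gamma\,\sigma_{\omega(-,\gamma)}(g)\,g^{-1},
\]
conjugation by $g$ preserves the series with such coefficients and specializes to $y^\gamma\mapsto Y_w^\gamma$. Now
\[
\sigma_m(gh)(gh)^{-1}=\big(\sigma_m(g)g^{-1}\big)\cdot g\big(\sigma_m(h)h^{-1}\big)g^{-1}
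\]
specializes to $\Phi_w(m)(1+Y_w^\beta)^{\ep m(\beta)}=\Phi_{w\beta^\ep}(m)$. The claim follows by induction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACC} M. Alim, S. Cecotti, C. C\'ordova, S. Espahbodi, A. Rastogi and C. Vafa, \emph{$\mathcal N=2$ quantum field theories and their BPS quivers}, Adv. Theor. Math. Phys. 18 (2014).
\bibitem{Bo} E. D. B\o rve, \emph{Picture groups and green sequences from the perspective of Ringel--Hall algebras}, arXiv:2608.29960.
\bibitem{BDP} T. Br\"ustle, G. Dupont and M. P\'erotin, \emph{On maximal green sequences}, Int. Math. Res. Not. (2014), 4547--4586.
\bibitem{Cao} P. Cao, \emph{$F$-invariant in cluster algebras}, arXiv:2306.11438.
\bibitem{CK} P. Cao and B. Keller, \emph{The valuation pairing on an upper cluster algebra}, J. Reine Angew. Math. 806 (2024).
\bibitem{DWZ} H. Derksen, J. Weyman and A. Zelevinsky, \emph{Quivers with potentials and their representations II: applications to cluster algebras}, J. Amer. Math. Soc. 23 (2010).
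\bibitem{FK} L. D. Faddeev and R. M. Kashaev, \emph{Quantum dilogarithm}, Modern Phys. Lett. A 9 (1994).
\bibitem{FZ} S. Fomin and A. Zelevinsky, \emph{Cluster algebras IV: coefficients}, Compos. Math. 143 (2007).
\bibitem{GHK} M. Gross, P. Hacking and S. Keel, \emph{Birational geometry of cluster algebras}, Algebr. Geom. 2 (2015).
\bibitem{GHKK} M. Gross, P. Hacking, S. Keel and M. Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. 31 (2018).
\bibitem{IT} K. Igusa and G. Todorov, \emph{Picture groups and maximal green sequences}, arXiv:2007.14584.
\bibitem{KN} R. M. Kashaev and T. Nakanishi, \emph{Classical and quantum dilogarithm identities}, SIGMA 7 (2011).
\bibitem{K1} B. Keller, \emph{On cluster theory and quantum dilogarithm identities}, in Representations of Algebras and Related Topics, Eur. Math. Soc., 2011.
\bibitem{K2} B. Keller, \emph{Cluster algebras and derived categories}, in Derived Categories in Algebraic Geometry, Eur. Math. Soc., 2012.
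\bibitem{KS} M. Kontsevich and Y. Soibelman, \emph{Stability structures, motivic Donaldson--Thomas invariants and cluster transformations}, arXiv:0811.2435.
\bibitem{LS} K. Lee and R. Schiffler, \emph{Positivity for cluster algebras}, Ann. of Math. 182 (2015).
\bibitem{Mu} G. Muller, \emph{The existence of a maximal green sequence is not invariant under quiver mutation}, Electron. J. Combin. 23 (2016).
\bibitem{Na} K. Nagao, \emph{Donaldson--Thomas theory and cluster algebras}, Duke Math. J. 162 (2013).
\bibitem{NZ} T. Nakanishi and A. Zelevinsky, \emph{On tropical dualities in cluster algebras}, Contemp. Math. 565 (2012).
\bibitem{Re} M. Reineke, \emph{Poisson automorphisms and quiver moduli}, J. Inst. Math. Jussieu 9 (2010).
\end{thebibliography}

\end{document}
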